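\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Secant varieties of curves with planar singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$th secant variety of a projective curve is the closure of the union of the linear spaces spanned by $k+1$ of its points. We consider an integral complex curve of arithmetic genus $g$ with planar singularities, embedded by a complete linear system of degree at least $2g+2k+1+p$. We show that its $k$th secant variety is arithmetically Cohen--Macaulay and satisfies property $N_{k+2,p}$. We also prove the Eisenbud--Koh--Stillman conjecture on determinantal equations for these curves. This extends theorems of Ein--Niu--Park and Agostini--Park about smooth curves.
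\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be an integral projective curve over $\mathbb{C}$ of arithmetic genus $g$, embedded by the complete linear system of a very ample line bundle $L$. The \emph{$k$th secant variety} $\Sigma_k$ is the closure of the union of the linear spaces spanned by $k+1$ points of $C$. Its homogeneous coordinate ring $R$ is a quotient of $S=\Sym H^0(L)$. We say that $\Sigma_k$ satisfies \emph{property $N_{k+2,p}$} if $\Tor_i^S(R,\mathbb{C})$ is concentrated in degree $i+k+1$ for $1\le i\le p$. For $p \ge 1$, this means that the ideal of $\Sigma_k$ is generated in degree $k+2$ and has linear syzygies for $p-1$ further steps.

For smooth curves of large degree, secant varieties are described by the following result of Ein, Niu, and Park. The case $k=0$ is due to Castelnuovo, Mumford, and Green \cite{Green}. The last two assertions were conjectured by Sidman and Vermeire \cite{SV}.

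\begin{proposition}\cite{ENP}\label{prop:ENP}
Suppose that $C$ is smooth and that $\deg L\ge 2g+2k+1+p$, where $k,p\ge0$. Then $\Sigma_k$ is normal and has Du Bois singularities. It is arithmetically Cohen--Macaulay, and it satisfies $N_{k+2,p}$.
\end{proposition}

There is also a prediction for what the equations are. If $L=A\otimes B$, then the multiplication map $H^0(A)\otimes H^0(B)\to H^0(L)$ is a matrix of linear forms, and its minors of size $k+2$ vanish on $\Sigma_k$. Eisenbud, Koh, and Stillman \cite{EKS} showed that, for any integral curve, the $2\times2$ minors generate the ideal of $C$ when $A$ and $B$ have large degree. They conjectured the analogous statement for every $k$. For smooth curves, Ravi \cite{Ravi} proved this set-theoretically, and Agostini and Park \cite{AP} proved it in full. On the other hand, Buczy\'nski, Ginensky, and Landsberg \cite{BGL} found singular curves for which the conjecture is false. See \cite{BGL,BB} for positive set-theoretic results about high Veronese re-embeddings.

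We study secant varieties of curves with \emph{planar singularities}, i.e., curves whose tangent spaces have dimension at most $2$. This class includes nodal and cuspidal curves, and more generally all integral curves on smooth surfaces.

\begin{theorem}\label{thm:main}
Let $C$ be an integral projective curve with planar singularities, and suppose that $\deg L\ge 2g+2k+1+p$, where $k,p\ge0$. Then $\Sigma_k$ is arithmetically Cohen--Macaulay of dimension $2k+1$, and it satisfies $N_{k+2,p}$. Its Hilbert series depends only on $g$, $k$, and $\deg L$. If $g>0$, then its homogeneous coordinate ring has regularity $2k+2$.
\end{theorem}

\begin{theorem}\label{thm:EKS}
Let $C$ be an integral projective curve with planar singularities. Let $A$ and $B$ be line bundles of degree at least $2g+k+1$, not isomorphic if both have degree $2g+k+1$, and let $L=A\otimes B$. Then the ideal of $\Sigma_k$ is generated by the minors of size $k+2$ of the matrix $H^0(A)\otimes H^0(B)\to H^0(L)$.
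\end{theorem}

Thus the Eisenbud--Koh--Stillman conjecture holds for all integral curves with planar singularities. The bound in Theorem~\ref{thm:main} is the same as the one in Proposition~\ref{prop:ENP}, however bad the planar singularities are. As far as we know, for $k\ge1$ both theorems are new even for nodal curves of arbitrary genus.

When $C$ is singular, $\Sigma_k$ is never normal; see Example~\ref{ex:nonnormal}. The proof of Proposition~\ref{prop:ENP} uses the Du Bois property and the finite map from $C^{k+1}$ to the Hilbert scheme of points, and we can use neither. We instead prove a vanishing theorem on the Hilbert scheme itself (Proposition~\ref{prop:green}). The main input is a construction of Arinkin \cite{Arinkin}, which rests on Haiman's work on the isospectral Hilbert scheme \cite{Haiman1,Haiman2}. We then place $R$ at the bottom of a chain of modules whose top is Cohen--Macaulay. The successive quotients are supported on cones over smaller secant varieties, so we can argue by induction on $k$.

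\section{Hilbert schemes of points and secant varieties}\label{sec:hilb}

From now on, $C$ has planar singularities. In this section, we establish the facts about its Hilbert schemes that we need, and we give two examples.

\subsection{Tools}

By \cite{AK}, we can embed $C$ in a smooth projective surface $Y$. Let $H_n$ be the Hilbert scheme of length $n$ subschemes of $C$; in particular, $H_0$ is a point. It is integral of dimension $n$, and it is cut out in the Hilbert scheme $Y^{[n]}$ by a regular section of the tautological bundle of $\cO_Y(C)$ \cite{AIK,BGS}. So $H_n$ is Gorenstein, and a general point of $H_n$ consists of $n$ distinct smooth points. We also use Brian\c{c}on's theorem \cite{Briancon}: the length $m$ subschemes of $Y$ supported at a given point form an irreducible variety of dimension $m-1$, in which the curvilinear ones are dense.

For a line bundle $L$ on $C$, let $E_L$ be the rank $n$ bundle on $H_n$ with fiber $H^0(L|_D)$ at $D$. Set
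$$N_L=\det E_L \quad\text{and}\quad T_L=N_L\otimes N_{\cO}^{-1}.$$
Then $T_L$ is the norm of $L$ along the universal subscheme, so $T_{L\otimes G}=T_L\otimes T_G$. Adjunction gives $\omega_{H_n}=N_{\omega_C}$.

Let $\cI$ be the ideal of the universal subscheme in $H_n\times C$, and let $\bM_L$ be the derived pushforward of $\cI\otimes L$ to $H_n$. There is an exact triangle $\bM_L\to R\Gamma(L)\otimes\cO\to E_L$. Two cases will be important.
\begin{enumerate}
\item[(a)] Suppose that $\deg L\ge 2g+n-1$. Then $\chi(I_D\otimes L)>\chi(\omega_C)$ for all $D\in H_n$, so there is no nonzero map $I_D\otimes L\to\omega_C$, and $H^1(I_D\otimes L)=0$. Therefore $H^0(L)\otimes\cO\to E_L$ is surjective, and $\bM_L$ is its kernel $M_L$. This is a vector bundle with determinant $N_L^{-1}$.
\item[(b)] Suppose that $H^0(L)=0$. Then $\bM_L=F_L[-1]$, where $F_L$ is a vector bundle with an exact sequence $0\to E_L\to F_L\to H^1(L)\otimes\cO\to0$.
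\end{enumerate}
We call $L$ \emph{acyclic} if $H^0(L)=H^1(L)=0$. Exterior and symmetric powers of a perfect complex are defined as summands of its tensor powers. For a vector bundle $F$, we have $\bigwedge^t(F[-1])=(\Sym^tF)[-t]$ and $\Sym^t(F[-1])=(\bigwedge^tF)[-t]$.

Let $x$ be a smooth point of $C$, and let $n\ge1$. The subschemes containing $x$ form a Cartier divisor $X_x$ in $H_n$, with $\cO(X_x)=T_{\cO(x)}$. The map $D\mapsto D+x$ identifies $H_{n-1}$ with $X_x$. Under this identification, $T_L$ restricts to $T_L$ and $N_L$ restricts to $N_{L(-x)}$. Restricting sections from $D+x$ to $x$ or to $D$ gives exact sequences on $H_{n-1}$:
\begin{gather}
0\to E_{L(-x)}\to E_L|_{X_x}\to \cO\to0,\label{eq:res1}\\
0\to T_{\cO(-x)}\to E_L|_{X_x}\to E_L\to0.\label{eq:res2}
\end{gather}

Let $Z_n=\Spec_{H_n}\Sym E_L$. Its points are pairs $(D,\varphi)$ with $\varphi\in H^0(L|_D)^*$. It is integral and Cohen--Macaulay of dimension $2n$. If $L$ is very ample, then the closure of its image in $H^0(L)^*$ is the cone over $\Sigma_{n-1}$. Suppose that $(D,\varphi)\in Z_{n-1}$, with $D$ reduced and contained in the smooth locus. As $D$ is Cartier, there is a morphism
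$$\iota_{D,\varphi}\colon C\to Z_n,\qquad x\mapsto (D+x,\varphi).$$
The pullback of $N_G$ along this map is $G(-D)$, so the pullback of $T_G$ is $G$.

If $L=A\otimes B$, then the determinant of the pairing $E_A\otimes E_B\to E_L$ is a map $\delta\colon N_A\otimes N_B\to\Sym^nE_L$, which we view as a section of a line bundle on $Z_n$. For smooth curves, its zero locus is the cone over the relative secant divisor of \cite{Bertram,ENP}.

\begin{lemma}\label{lem:disc}
Let $n\ge1$. A section of a line bundle on $Z_n$ which vanishes along all of the maps $\iota_{D,\varphi}$ is divisible by $\delta$.
\end{lemma}

\begin{proof}
After trivializing $A$ and $B$ along $D$, the value of $\delta$ at $(D,\varphi)$ is the determinant of the form $(a,b)\mapsto\varphi(ab)$ on $\cO_D$. If $D$ is Gorenstein, then this is nonzero for some $\varphi$. If $D$ is not Gorenstein, then it has a non-curvilinear component, say of length $m$, at a singular point of $C$. Such $D$ form a family of dimension at most $(m-2)+(n-m)=n-2$. So the divisor $\Delta$ of $\delta$ does not contain the preimage of a divisor in $H_n$, and therefore every component of $\Delta$ dominates $H_n$.

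Over a general $D$, the section $\delta$ is the product of the $n$ coordinates of $\varphi$. Hence $\Delta$ is generically reduced, and the images of the maps $\iota_{D,\varphi}$ are dense in it. As $\Delta$ is Cohen--Macaulay, it is reduced.
\end{proof}

Let $U_n\subseteq C^n$ be the open set where at most one coordinate is a singular point. Adding the points defines a dominant morphism $U_n\to H_n$. The pullback of $E_L$ has an evaluation map to $\bigoplus_i\pr_i^*L$, which is an isomorphism away from the diagonals. As $C^n$ is Cohen--Macaulay and the complement of $U_n$ has codimension at least $2$, sections over $U_n$ of line bundles on $C^n$ extend to $C^n$.

\begin{lemma}\label{lem:degn}
The map $\Sym^nH^0(L)\to H^0(H_n,\Sym^nE_L)$ is an isomorphism.
\end{lemma}

\begin{proof}
A section $s$ of $\Sym^nE_L$ is determined by its image in $\Sym^n(\bigoplus_i\pr_i^*L)$. This image has a component $s_a\in H^0(C^n,L^{a_1}\boxtimes\dotsb\boxtimes L^{a_n})$ for each $a\in\mathbb{N}^n$ with $\sum a_i=n$. The component $s_{(1,\dotsc,1)}$ is a symmetric tensor, and if $s$ comes from a polynomial, then it is the polarization of that polynomial. It therefore suffices to show that $s_{(1,\dotsc,1)}=0$ implies that all $s_a$ are $0$.

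We induct on the number of zero entries of $a$. If $a\ne(1,\dotsc,1)$, then we may assume that $a_1\ge2$ and $a_2=0$. Then $s_a$ does not depend on the second coordinate. On the diagonal $x_1=x_2$ the first two evaluation maps agree, so there we have $a_1s_a=s_{(a_1-1,1,a_3,\dotsc,a_n)}=0$.
\end{proof}

For smooth curves, the next result follows by pushing forward the ideal of the incidence divisor in two ways. This technique goes back to \cite{Voisin,EL}, and it was applied to secant varieties in \cite{CKP}. For singular curves, we use the sheaf constructed by Arinkin in \cite[Section 4]{Arinkin}. We include the argument in the form that we need.

\begin{proposition}\label{prop:reciprocity}
For $n,t\ge0$, there is an ideal sheaf $\cJ$ on $H_n\times H_t$ such that, for all line bundles $L$ and $G$ on $C$,
$$R\pr_{1*}(\cJ\otimes\pr_2^*N_L)\cong{\textstyle\bigwedge^t}\bM_L\quad\text{and}\quad R\pr_{2*}(\cJ\otimes\pr_1^*T_G)\cong\Sym^n\bM_G.$$
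The inclusion $\cJ\to\cO$ induces the natural maps from these complexes to $\bigwedge^tR\Gamma(L)\otimes\cO$ and $\Sym^nR\Gamma(G)\otimes\cO$.
\end{proposition}

\begin{proof}
Let $j\colon\Omega\to H_n\times H_t$ be the open set of pairs $(D,D')$ such that $D\cap D'$ contains no singular point of $C$. Its complement has codimension at least $2$. On $\Omega$, consider the sheaf with fibers $\cO_{D\cap D'}$ given by the intersection of the two universal subschemes. Let $\cJ_\Omega$ be its zeroth Fitting ideal, and set $\cJ=j_*\cJ_\Omega\subseteq j_*\cO_\Omega=\cO$. This definition is symmetric in $n$ and $t$.

Let $\widetilde Y$ be the isospectral Hilbert scheme, i.e., the reduced fiber product of $Y^{[t]}$ and $Y^t$ over the symmetric product. Let $\psi\colon\widetilde Y\to Y^{[t]}$ and $\sigma\colon\widetilde Y\to Y^t$ be the projections; we use the same names for their products with $H_n$. Haiman proved that $\widetilde Y$ is normal and Gorenstein, and that $R\sigma_*\cO=\cO$ \cite{Haiman1,Haiman2}; see \cite[Section 1]{Scala} for the case of an arbitrary surface. Let $\lambda$ be the determinant of the tautological bundle of $\cO_Y$ on $Y^{[t]}$. Evaluation at the $t$ points gives an alternating section of $\psi^*\lambda^{-1}$. Outside of a set of codimension $2$ in $\widetilde Y$, the map $\sigma$ is the blow-up of the pairwise diagonals, and this section cuts out the exceptional divisor. So $\psi^*\lambda^{-1}$ is the relative canonical bundle of $\sigma$. By duality,
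\begin{equation}\label{eq:sign}
R\sigma_*\psi^*\lambda^{-1}=\cO\otimes\operatorname{sgn}.
\end{equation}

Let $\cF$ be either $\cI\otimes L$ or the pullback of $L$ to $H_n\times C$, viewed as a sheaf on $H_n\times Y$. It is flat over $H_n$ with pure $1$-dimensional fibers, so it has a locally free resolution of length $1$. Let $K$ be the $t$-fold external tensor power of this resolution, a complex of length $t$ on $H_n\times Y^t$. Then $\sigma^*K$ is exact away from $H_n\times\sigma^{-1}(C^t)$. By Brian\c{c}on's theorem, $\sigma^{-1}(C^t)$ has dimension $t$, and the part where some coordinate is a singular point of $C$ has smaller dimension. As $H_n\times\widetilde Y$ is Cohen--Macaulay, the acyclicity lemma shows that $\sigma^*K$ is a resolution of $\sigma^*\cF^{\boxtimes t}$, and that this sheaf is Cohen--Macaulay of pure dimension $n+t$. The same is then true of the sheaf
$$Q=(\psi_*\sigma^*\cF^{\boxtimes t})^{\operatorname{sgn}}$$
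on $H_n\times Y^{[t]}$. The projection formula, the K\"unneth formula, and \eqref{eq:sign} give
\begin{equation}\label{eq:pushQ}
R\pr_{1*}Q={\textstyle\bigwedge^t}R\pr_{1*}\cF\quad\text{and}\quad R\pr_{1*}(Q\otimes\lambda^{-1})=\Sym^tR\pr_{1*}\cF.
\end{equation}

It remains to identify $Q$. Let $\cF^{[t]}$ be the tautological sheaf on $H_n\times Y^{[t]}$, with fiber $H^0(\cF_D\otimes\cO_{D'})$ at $(D,D')$. As $\widetilde Y$ is a closed subscheme of the $t$-fold fiber power of the universal subscheme over $Y^{[t]}$, there is a surjection $\bigwedge^t\cF^{[t]}\to Q$. Consider the open set where $\cF_D$ is invertible on $C$ along $D'\cap C$. There $\cF^{[t]}$ is locally the cokernel of multiplication by an equation of $C$ on the rank $t$ bundle with fibers $\cO_{D'}$. The entries of this endomorphism generate the ideal of $H_t$, so on this open set $\bigwedge^t\cF^{[t]}$ is a line bundle on $H_n\times H_t$. The surjection to $Q$ is an isomorphism at the generic point of the integral scheme $H_n\times H_t$, so it is an isomorphism on the whole open set. By the dimension count above, this open set contains all associated points of $Q$. It follows that $Q$ is a maximal Cohen--Macaulay sheaf on $H_n\times H_t$, and so $Q=j_*j^*Q$.

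On $\Omega$, the map $\det(\cI\otimes L)^{[t]}\to\det L^{[t]}=\pr_2^*N_L$ is injective with image $\cJ_\Omega\otimes\pr_2^*N_L$. Our construction therefore takes the inclusion $\cI\otimes L\to L$ to the inclusion $\cJ\otimes\pr_2^*N_L\to\pr_2^*N_L$. The first formula in \eqref{eq:pushQ} gives the first isomorphism. As $\lambda$ restricts to $N_{\cO}$, the second formula gives the second isomorphism after exchanging $n$ and $t$. Both formulas are functorial in $\cF$.
\end{proof}

\begin{corollary}\label{cor:nosections}
Suppose that $H^0(G)=0$. Then $H^j(H_n,\bigwedge^t\bM_L\otimes T_G)=0$ for $j<n$. If $G$ is acyclic and $t<n$, then this holds for all $j$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:reciprocity}, this group is $H^{j-n}(H_t,N_L\otimes\bigwedge^nF_G)$. If $G$ is acyclic, then $F_G$ has rank $t$ on $H_t$.
\end{proof}

For $n=1$, the next result is Green's vanishing theorem \cite{Green}. The use of general points to study $M_L$ follows \cite{GL}.

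\begin{proposition}\label{prop:green}
Suppose that $\deg L\ge2g+n-1$, and let $G$ be any line bundle on $C$. Then $H^j(H_n,\bigwedge^tM_L\otimes T_G)=0$ whenever $j<n$ and $t-j\ge h^0(G)$.
\end{proposition}

\begin{proof}
Let $r=h^0(L)$, and choose general points $x_1,\dotsc,x_r$ of $C$. Then $L'=L(-x_1-\dotsb-x_r)$ is acyclic, and $G_I=G(-\sum_{i\in I}x_i)$ has no sections if $|I|\ge h^0(G)$. Set $P=\bigoplus_iT_{\cO(-x_i)}$. Pushing forward the inclusion $\cI\otimes L'\to\cI\otimes L$ gives an exact sequence $0\to M_L\to P\to E_{L'}\to0$. This induces a resolution
$$0\to{\textstyle\bigwedge^t}M_L\to{\textstyle\bigwedge^t}P\to{\textstyle\bigwedge^{t-1}}P\otimes E_{L'}\to\dotsb\to\Sym^tE_{L'}\to0.$$
It therefore suffices to show that $H^{j-m}(\Sym^mE_{L'}\otimes T_{G_I})=0$ when $0\le m\le j$ and $|I|=t-m$. As $\bM_{L'}=E_{L'}[-1]$, this group is $H^j(\bigwedge^m\bM_{L'}\otimes T_{G_I})$. We have $|I|\ge t-j\ge h^0(G)$, so it vanishes by Corollary~\ref{cor:nosections}.
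\end{proof}

\subsection{Examples}

The first example shows that the normality in Proposition~\ref{prop:ENP} does not extend to singular curves.

\begin{example}\label{ex:nonnormal}
Suppose that $\deg L\ge2g+2k+1$ and that $x$ is a singular point of $C$. By (a), every subscheme of length at most $2k+2$ is linearly independent. So if $D$ has length $k+1$, then a point in the span of $D$ which is not in the span of a proper subscheme determines $D$. In particular, the map $\mathbb{P}(E_L)\to\Sigma_k$ from the projective bundle over $H_{k+1}$ is birational. Let $D$ consist of $x$ and $k$ general points. A general point of the span of $D$ has a single preimage, near which $\mathbb{P}(E_L)$ is \'etale locally the product of $(C,x)$ with a smooth variety. By Zariski's main theorem, $\Sigma_k$ is not normal.
\end{example}

\begin{example}
The closure of the image of $s\mapsto[1:s^2:s^4:s^5:s^6:s^7]$ is a linearly normal curve of degree $7$ and arithmetic genus $2$ in $\mathbb{P}^5$. Its only singularity is $y^2=x^5$. By Theorem~\ref{thm:main}, $\Sigma_1$ is an arithmetically Cohen--Macaulay threefold. The recursion \eqref{eq:hrec} below gives the Hilbert series $(1+2q+3q^2+4q^3+3q^4)/(1-q)^4$. In particular, $\Sigma_1$ lies on no cubic, so the bound for $N_{3,1}$ cannot be lowered.
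\end{example}

\section{Proof of Theorem~\ref{thm:main}}

Let $n\ge0$, and assume that $\deg L\ge2g+2n-1$; we will eventually take $n=k+1$. Note that this assumption is preserved when $(n,L)$ is replaced by $(n-1,L(-x))$. Set $c=h^0(L)-2n$ and $p=c-g$. Then $\deg L=2g+2n-1+p$, and $M_L$ has rank $c+n$. For a line bundle $G$ on $C$, define a finitely generated graded $S$-module
$$W_n(L,G)=\bigoplus_{m\ge0}H^0(H_n,T_G\otimes\Sym^mE_L)=H^0(Z_n,T_G).$$
Its dimension is at most $2n$, and $W_0(L,G)=\mathbb{C}$. For $n\ge1$, the homogeneous coordinate ring of $\Sigma_{n-1}$ is the image of $S$ in $W_n(L,\cO)$.

We use the geometric technique for computing syzygies \cite[Chapter 5]{Weyman}. The sheaf $\Sym E_L$ is resolved over $S\otimes\cO$ by the Koszul complex with terms $\bigwedge^tM_L\otimes S(-t)$, whose differentials vanish modulo the irrelevant ideal. So, for any line bundle $P$ on $H_n$, the complex $R\Gamma(P\otimes\Sym E_L)$ is represented by a minimal complex of free $S$-modules whose term in homological degree $i$ is
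\begin{equation}\label{eq:weyman}
\bigoplus_{j=0}^nH^j\bigl(H_n,{\textstyle\bigwedge^{i+j}}M_L\otimes P\bigr)\otimes S(-i-j).
\end{equation}
If these terms vanish for $i<0$, then $P\otimes\Sym E_L$ has no higher cohomology. Whenever it has no higher cohomology, this complex is the minimal free resolution of $H^0(P\otimes\Sym E_L)$.

\begin{lemma}\label{lem:small}
Suppose that $h^0(G)=0$ and $h^1(G)\le g$, and set $P=T_G\otimes N_L\otimes N_{\cO}$. Then $W_n(L,G)\cong H^0(P\otimes\Sym E_L)(-n)$, and $P\otimes\Sym E_L$ has no higher cohomology. For $i\le p$, the module $\Tor_i^S(W_n(L,G),\mathbb{C})$ is concentrated in degree $i+n$.
\end{lemma}

\begin{proof}
We may assume that $n\ge1$. A section of $T_G$ on $Z_n$ pulls back along $\iota_{D,\varphi}$ to a section of $G$, which must be $0$. Lemma~\ref{lem:disc}, applied to $L=L\otimes\cO$, then gives the isomorphism. By Serre duality, $H^j(\bigwedge^{i+j}M_L\otimes P)$ is dual to
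$$H^{n-j}\bigl(H_n,{\textstyle\bigwedge^{c+n-i-j}}M_L\otimes T_{\omega_C\otimes G^{-1}}\bigr).$$
By Proposition~\ref{prop:green}, this vanishes if $j>0$ and $c-i\ge h^1(G)$. So only $j=0$ contributes to \eqref{eq:weyman} when $i\le p$, and nothing contributes when $i<0$.
\end{proof}

For smooth curves, the modules in the first part of the next lemma give the Ulrich sheaves studied in \cite{AgostiniKummer}.

\begin{lemma}\label{lem:large}
Suppose that $h^1(G)=0$ and $h^0(G)\le1$. Then $T_G\otimes\Sym E_L$ has no higher cohomology. Moreover:
\begin{enumerate}
\item if $h^0(G)=0$, then $W_n(L,G)$ has Hilbert series $eq^n/(1-q)^{2n}$ for some integer $e$;
\item if $h^0(G)=1$, then $W_n(L,G)$ has depth at least $2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $P=T_G$ in \eqref{eq:weyman}. If $G$ is acyclic, then by Corollary~\ref{cor:nosections} the only nonzero summands have $j=n$ and $0\le i\le c$. So there is no higher cohomology, and $W_n(L,G)$ has a linear resolution of length at most $c$. As $S$ has $c+2n$ variables, $W_n(L,G)$ is Cohen--Macaulay of dimension $2n$, and its Artinian reduction is concentrated in degree $n$.

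If $h^0(G)=1$, choose a smooth point $y$ such that $G(-y)$ is acyclic. The vanishing of higher cohomology follows from the acyclic case by restricting to $X_y$, using \eqref{eq:res1} and induction on $n$. For $i>c$, the summands of \eqref{eq:weyman} with $j<n$ vanish by Proposition~\ref{prop:green}, and the summand with $j=n$ vanishes because $M_L$ has rank $c+n$. So the projective dimension is at most $c$.
\end{proof}

Let $x$ be a smooth point of $C$, and choose $z\in H^0(L)$ which does not vanish at $x$. Then $S=S'[z]$, where $S'=\Sym H^0(L(-x))$. For an $S'$-module $W$, we write $W[z]$ for $W\otimes_{S'}S$.

\begin{lemma}\label{lem:restrict}
For $n\ge1$ and any $G$, the quotient $W_n(L,G)/W_n(L,G(-x))$ embeds in $W_{n-1}(L(-x),G)[z]$. If all sections of $G$ vanish at $x$, then it embeds in $W_{n-1}(L(-x),G(-x))[z](-1)$.
\end{lemma}

\begin{proof}
The section $z$ splits \eqref{eq:res1}, so $\Sym(E_L|_{X_x})=(\Sym E_{L(-x)})[z]$. Restricting to $X_x$ gives the first claim.

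Now suppose that all sections of $G$ vanish at $x$, and let $s\in W_n(L,G)$. For general $(D,\varphi)\in Z_{n-1}$, the pullback $\iota_{D,\varphi}^*s$ is a section of $G$, so $s$ vanishes at $(D+x,\varphi)$. This means that the restriction of $s$ to $X_x$ is killed by the map $\Sym(E_L|_{X_x})\to\Sym E_L$ induced by \eqref{eq:res2}. The kernel of this map is $T_{\cO(-x)}\otimes\Sym(E_L|_{X_x})(-1)$.
\end{proof}

Fix general points $x_1,\dotsc,x_g,y$ of $C$, and set $G_i=\cO(x_1+\dotsb+x_i)$ for $0\le i\le g$. Then $h^0(G_i)=1$, and the section of $G_i$ vanishes at $x_1,\dotsc,x_i$. Also, $h^0(G_i(-y))=0$ and $h^1(G_i(-y))=h^1(G_i)=g-i$. Let $u_n^i(L)$ and $v_n^i(L)$ be the Hilbert series of $W_n(L,G_i)$ and $W_n(L,G_i(-y))$. For $n\ge1$, Lemma~\ref{lem:restrict} gives coefficientwise inequalities
\begin{align}
u_n^i(L)-v_n^i(L)&\le\frac{1}{1-q}\,u_{n-1}^i(L(-y)) &&\text{for }0\le i\le g,\label{eq:ineq1}\\
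u_n^i(L)-u_n^{i-1}(L)&\le\frac{q}{1-q}\,u_{n-1}^{i-1}(L(-x_i)) &&\text{for }1\le i\le g.\label{eq:ineq2}
\end{align}

\begin{proposition}\label{prop:equality}
Equality holds in \eqref{eq:ineq1} and \eqref{eq:ineq2}. In particular, the corresponding embeddings in Lemma~\ref{lem:restrict} are isomorphisms.
\end{proposition}

\begin{proof}
Let $1\le i\le g$. The restriction of $T_{G_i(-y)}\otimes N_L\otimes N_{\cO}$ to $X_{x_i}$ is $T_{G_{i-1}(-y)}\otimes N_{L(-x_i)}\otimes N_{\cO}$. The isomorphism and the vanishing in Lemma~\ref{lem:small} therefore give
\begin{equation}\label{eq:v}
v_n^i(L)-v_n^{i-1}(L)=\frac{q}{1-q}\,v_{n-1}^{i-1}(L(-x_i)).
\end{equation}
We now induct on $n$. We have
\begin{equation}\label{eq:square}
u_{n-1}^i(L(-y))-u_{n-1}^{i-1}(L(-y))=q\bigl(u_{n-1}^{i-1}(L(-x_i))-v_{n-1}^{i-1}(L(-x_i))\bigr).
\end{equation}
Indeed, both sides are $0$ if $n=1$. If $n>1$, then by induction both sides are equal to $\frac{q}{1-q}u_{n-2}^{i-1}(L(-x_i-y))$.

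As $G_g(-y)$ is acyclic, the vanishing in Lemma~\ref{lem:large} shows that \eqref{eq:ineq1} is an equality for $i=g$. Suppose that it is an equality for some $i\ge1$. Adding it to \eqref{eq:v} and using \eqref{eq:square}, we get
\begin{align*}
u_n^i(L)-v_n^{i-1}(L)&=\frac{u_{n-1}^i(L(-y))+q\,v_{n-1}^{i-1}(L(-x_i))}{1-q}\\
&=\frac{u_{n-1}^{i-1}(L(-y))+q\,u_{n-1}^{i-1}(L(-x_i))}{1-q}.
\end{align*}
This says that the sum of \eqref{eq:ineq1} for $i-1$ and \eqref{eq:ineq2} for $i$ is an equality, so each of them is an equality. The result follows by descending induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show by induction on $n$ that each $W_n(L,G_i)$ has depth at least $2n$. This is trivial for $n=0$, and it holds for $i=g$ by Lemma~\ref{lem:large}. By Proposition~\ref{prop:equality}, there are exact sequences
$$0\to W_n(L,G_{i-1})\to W_n(L,G_i)\to W_{n-1}(L(-x_i),G_{i-1})[z](-1)\to0.$$
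The last term has depth at least $2n-1$, so the claim for $i$ implies the claim for $i-1$. In particular, $W_n(L,\cO)$ is Cohen--Macaulay of dimension $2n$.

Next we show that $W_n(L,\cO)$ is a quotient of $S$, and that $\Tor_i^S(W_n(L,\cO),\mathbb{C})$ lies in degrees at most $i+n$ for $i\le p$. Both claims are clear for $n=0$. For $n\ge1$, Proposition~\ref{prop:equality} gives an exact sequence
$$0\to W_n(L,\cO(-y))\to W_n(L,\cO)\to W_{n-1}(L(-y),\cO)[z]\to0.$$
By induction, the last term is generated by the image of $1$. By Lemma~\ref{lem:small}, the first term is generated in degree $n$, and by Lemma~\ref{lem:degn}, the degree $n$ part of $W_n(L,\cO)$ is $S_n$. So $W_n(L,\cO)$ is generated by $1$. The bound on $\Tor_i$ holds for the first term by Lemma~\ref{lem:small} and for the last term by induction, so it holds for the middle term.

Taking $n=k+1$, we see that $W_n(L,\cO)$ is the homogeneous coordinate ring $R$ of $\Sigma_k$, so $\Sigma_k$ is arithmetically Cohen--Macaulay of dimension $2k+1$. By Lemma~\ref{lem:degn}, its ideal has no nonzero elements of degree at most $n$. For $i\ge1$, the module $\Tor_i^S(R,\mathbb{C})$ therefore lies in degrees at least $i+n$. This proves $N_{k+2,p}$.

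Finally, set $f_n^i(L)=(1-q)^{2n}u_n^i(L)$. Then $f_0^i(L)=1$, and Lemma~\ref{lem:large} and Proposition~\ref{prop:equality} give
\begin{equation}\label{eq:hrec}
\begin{split}
f_n^g(L)&=eq^n+(1-q)f_{n-1}^g(L(-y)),\\
f_n^{i-1}(L)&=f_n^i(L)-q(1-q)f_{n-1}^{i-1}(L(-x_i)).
\end{split}
\end{equation}
The integer $e$ is determined by the condition that the coefficient of $q^n$ in $u_n^0(L)$ is $\dim S_n$. By induction, $f_n^i(L)$ depends only on $n$, $i$, $g$, and $\deg L$, and it has degree at most $2n$. Let $a_n^i$ be its coefficient of $q^{2n}$. For $n\ge1$ we have $a_n^g=0$ and $a_n^{i-1}=a_n^i+a_{n-1}^{i-1}$, so $a_n^0>0$ if $g>0$. As $R$ is Cohen--Macaulay, its regularity is the degree of $f_n^0(L)$, which is then $2k+2$.
\end{proof}

\begin{remark}
Consider a flat family of pairs $(C,L)$ as in Theorem~\ref{thm:main} over a reduced base. The degree $m$ part of the ideal of $\Sigma_k$ is the kernel of the polarization map
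$$\Sym^mH^0(L)\to\bigoplus_{a_0+\dotsb+a_k=m}H^0(L^{a_0})\otimes\dotsb\otimes H^0(L^{a_k}).$$
In the family, this is a map of vector bundles, and its rank is locally constant by Theorem~\ref{thm:main}. So the secant varieties form a flat family.
\end{remark}

\subsection{Determinantal equations}

By Theorem~\ref{thm:main}, it remains to understand the equations of degree $k+2$. As in \cite{AP}, this is a question about a multiplication map on $H_{k+2}$.

\begin{proof}[Proof of Theorem~\ref{thm:EKS}]
Set $m=k+2$. We have $\deg L\ge4g+2k+2$, so the ideal of $\Sigma_k$ is generated in degree $m$ by Theorem~\ref{thm:main}. By Lemma~\ref{lem:degn}, a form of degree $m$ is determined by its pullback to $Z_m$. If the form vanishes on $\Sigma_k$, then by Lemma~\ref{lem:disc} this pullback is $\delta(s)$ for some $s\in H^0(H_m,N_A\otimes N_B)$. The minor with rows $a_1,\dotsc,a_m\in H^0(A)$ and columns $b_1,\dotsc,b_m\in H^0(B)$ corresponds to $s=(a_1\wedge\dotsb\wedge a_m)\otimes(b_1\wedge\dotsb\wedge b_m)$.

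The map $\bigwedge^mH^0(B)\to H^0(N_B)$ is injective, as one sees by evaluating at general points. The two spaces have the same dimension by the case $n=0$ of Proposition~\ref{prop:reciprocity}. It therefore suffices to prove the surjectivity of
$$\mu\colon{\textstyle\bigwedge^m}H^0(A)\otimes H^0(N_B)\to H^0(N_A\otimes N_B).$$
We may assume that $\deg A\ge\deg B$. As $\deg A\ge2g+m-1$, the kernel $M_A$ is a vector bundle on $H_m$ of rank $t=\deg A-g-k-1$. Set $G=\omega_C\otimes B^{-1}$, so $H^0(G)=0$. By Serre duality, $\mu$ is dual to the natural map
$$H^m\bigl(H_m,{\textstyle\bigwedge^t}M_A\otimes T_G\bigr)\to{\textstyle\bigwedge^t}H^0(A)\otimes H^m(H_m,T_G).$$
By Proposition~\ref{prop:reciprocity}, this is the map on $H^m$ induced by $\cJ\otimes(T_G\boxtimes N_A)\to T_G\boxtimes N_A$ on $H_m\times H_t$. Pushing forward to $H_t$ identifies it with
$$H^0\bigl(H_t,N_A\otimes{\textstyle\bigwedge^m}F_G\bigr)\to H^0(H_t,N_A)\otimes{\textstyle\bigwedge^m}H^1(G).$$
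The kernel of $\bigwedge^mF_G\to\bigwedge^mH^1(G)\otimes\cO$ is filtered by copies of $\bigwedge^iE_G$ with $i\ge1$. To prove that the dual of $\mu$ is injective, it is therefore enough to show that $H^0(H_t,N_A\otimes\bigwedge^iE_G)=0$ for $1\le i\le t$.

Pull a section back to $U_t$ and apply the evaluation maps. The section is determined by the resulting components, one for each $I\subseteq\{1,\dotsc,t\}$ of size $i$. The component indexed by $I$ is a section of $A^{\boxtimes t}\otimes\bigotimes_{\ell\in I}\pr_\ell^*G$ on $C^t$. It vanishes on every diagonal, because the determinant of the evaluation map of $E_A$ does. Choose $\ell\in I$ and give the other coordinates general values. We obtain a section of $A\otimes G$ which vanishes at $t-1$ general points. By Riemann--Roch,
$$h^0(A\otimes G)=\deg A-\deg B+g-1+h^0(B\otimes A^{-1}).$$
The last term is $1$ if $A\cong B$, and it is $0$ otherwise. Our hypotheses give $\deg B\ge2g+k+1+h^0(B\otimes A^{-1})$, so $h^0(A\otimes G)\le t-1$. The section is therefore $0$.
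\end{proof}

\begin{thebibliography}{ENP20}

\bibitem[AgK]{AgostiniKummer} D. Agostini and M. Kummer, \emph{Ulrich sheaves, the arithmetic writhe and algebraic isotopies of space curves}, preprint, 2023.

\bibitem[AP]{AP} D. Agostini and J. Park, \emph{Determinantal ideals of secant varieties}, preprint, 2025.

\bibitem[AIK77]{AIK} A. Altman, A. Iarrobino, and S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 1--12.

\bibitem[AK79]{AK} A. Altman and S. Kleiman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra \textbf{7} (1979), 775--790.

\bibitem[Ari13]{Arinkin} D. Arinkin, \emph{Autoduality of compactified Jacobians for curves with plane singularities}, J. Algebraic Geom. \textbf{22} (2013), 363--388.

\bibitem[Ber92]{Bertram} A. Bertram, \emph{Moduli of rank-2 vector bundles, theta divisors, and the geometry of curves in projective space}, J. Differential Geom. \textbf{35} (1992), 429--469.

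\bibitem[Bri77]{Briancon} J. Brian\c{c}on, \emph{Description de $\mathrm{Hilb}^n\mathbb{C}\{x,y\}$}, Invent. Math. \textbf{41} (1977), 45--89.

\bibitem[BGS81]{BGS} J. Brian\c{c}on, M. Granger, and J.-P. Speder, \emph{Sur le sch\'ema de Hilbert d'une courbe plane}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 1--25.

\bibitem[BB14]{BB} W. Buczy\'nska and J. Buczy\'nski, \emph{Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes}, J. Algebraic Geom. \textbf{23} (2014), 63--90.

\bibitem[BGL13]{BGL} J. Buczy\'nski, A. Ginensky, and J. M. Landsberg, \emph{Determinantal equations for secant varieties and the Eisenbud--Koh--Stillman conjecture}, J. Lond. Math. Soc. (2) \textbf{88} (2013), 1--24.

\bibitem[CKP]{CKP} J. Choe, S. Kwak, and J. Park, \emph{Syzygies of secant varieties of smooth projective curves and gonality sequences}, preprint, 2023.

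\bibitem[EL15]{EL} L. Ein and R. Lazarsfeld, \emph{The gonality conjecture on syzygies of algebraic curves of large degree}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 301--313.

\bibitem[ENP20]{ENP} L. Ein, W. Niu, and J. Park, \emph{Singularities and syzygies of secant varieties of nonsingular projective curves}, Invent. Math. \textbf{222} (2020), 615--665.

\bibitem[EKS88]{EKS} D. Eisenbud, J. Koh, and M. Stillman, \emph{Determinantal equations for curves of high degree}, Amer. J. Math. \textbf{110} (1988), 513--539.

\bibitem[Gre84]{Green} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. \textbf{19} (1984), 125--171.

\bibitem[GL88]{GL} M. Green and R. Lazarsfeld, \emph{Some results on the syzygies of finite sets and algebraic curves}, Compositio Math. \textbf{67} (1988), 301--314.

\bibitem[Hai01]{Haiman1} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

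\bibitem[Hai02]{Haiman2} M. Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. \textbf{149} (2002), 371--407.

\bibitem[Rav94]{Ravi} M. S. Ravi, \emph{Determinantal equations for secant varieties of curves}, Comm. Algebra \textbf{22} (1994), 3103--3106.

\bibitem[Sca09]{Scala} L. Scala, \emph{Cohomology of the Hilbert scheme of points on a surface with values in representations of tautological bundles}, Duke Math. J. \textbf{150} (2009), 211--267.

\bibitem[SV09]{SV} J. Sidman and P. Vermeire, \emph{Syzygies of the secant variety of a curve}, Algebra Number Theory \textbf{3} (2009), 445--465.

\bibitem[Voi02]{Voisin} C. Voisin, \emph{Green's generic syzygy conjecture for curves of even genus lying on a $K3$ surface}, J. Eur. Math. Soc. \textbf{4} (2002), 363--404.

\bibitem[Wey03]{Weyman} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics, vol. 149, Cambridge University Press, 2003.

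\end{thebibliography}

\end{document}
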